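\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{cite,amsmath,amssymb,amsthm,braket,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\EG}{E_{\mathrm G}}
\newcommand{\EV}{E_{\mathrm{vN}}}
\newcommand{\sy}{\mathrm{sym}}
\newcommand{\al}{\mathrm{all}}

\begin{document}
\title{Entanglement--Rate Limits of Quantum Compression under Unknown Partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An $n$-qubit state is prepared before it is known how its qubits will be shared among $m$ parties, and each share is then compressed without loss. {\O}stergaard et al.\ bounded the average entanglement that a permutation-invariant state can deliver at average rate $R_0$. Their bounds differ asymptotically by a factor $2(m-1)$, and the lower one applies only at high rate. We determine the optimum to within an absolute additive constant for all $n$, $m$ and $R_0$. For fixed $m$ it equals $\min\{R_0/m,\log_2 n\}+O(1)$. For two parties at high rate, we show that the earlier upper bound is not attainable: for large $n$ the optimum lies between $0.024$ and $0.214$ bits below it. Finally, we drop the symmetry assumption and show that the optimum becomes $(1-1/m)R_0-O(\sqrt{R_0})$ for $R_0\le n$. Permutation invariance thus costs a factor $m-1$ in entanglement per transmitted qubit, even before the entanglement saturates.
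\end{abstract}

\section{Introduction}
The purpose of quantum data compression is to hold a quantum system in as few qubits as possible. For a memoryless source, the limit is the von Neumann entropy \cite{Schumacher}. Symmetry permits exact compression of a single system, since $c$ qubits in their symmetric subspace fit into $\lceil\log(c+1)\rceil$ qubits \cite{Plesch}. Logarithms are to base two throughout.

{\O}stergaard, Pandey, Biscio, Pedersen and Popovski \cite{OPB} applied this fact to entanglement distribution. In their problem, one designs an $n$-qubit state together with local compressors for every partition into $m$ blocks, and maximizes the average entanglement under a limit on the average rate. They studied permutation-invariant states. At the rate of symmetric-subspace compression, their upper bound grows as $(m-1)\log n$, while their lower bound, obtained from Dicke states, grows as $\frac12\log n$. They give no lower bound at smaller rates. They also leave open whether the bipartite upper bound is attainable and whether Comb states are asymptotically optimal.

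More is known when there is no rate constraint. Stockton et al.\ \cite{Stockton} introduced Comb states as symmetric states with nearly maximal bipartite entropy. The mean purity of random symmetric states \cite{Seshadri} places their entropy within one bit of the dimension bound. When every qubit is a separate party, the geometric entanglement of a symmetric state is at most $\log(n+1)$ \cite{Martin,Aulbach}. Random symmetric states come within $O(\log\log n)$ of this value \cite{Friedland}, and the polynomials of Ryll and Wojtaszczyk \cite{Ryll}, read as states, come within $O(1)$. These results do not address the trade-off between entanglement and rate.

This paper contributes (i) upper and lower bounds for symmetric states that differ by at most $6.36$ bits for every $n$, $m$ and rate, and by at most $\log 3$ bits for the bipartite entropy; (ii) a proof that no symmetric states approach the bipartite bound of \cite{OPB} at high rate, together with states that come within $0.214$ bits of it; and (iii) the first-order optimum over all pure states, which is larger by a factor of at least $m-1$.

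Several tools are borrowed. We use Sylvester's theorem on binary forms \cite{IK}, a spherical version of an estimate for Hankel forms on Fock space \cite{JPR}, the large sieve \cite{Donoho,Speckbacher}, graph states \cite{Hein}, and a moment method for random states \cite{Harrow}. Our purity bound is a linear programming argument in the style of \cite{CohnElkies}. Its closest relatives are the recent bounds on the Abrikosov ratio \cite{DiFratta,Cheng}, which apply that method to a self-dual measure arising from the lowest Landau level.

\subsection*{Paper organization}
Section~\ref{sec:mot} gives the motivation and Section~\ref{sec:prob} states the problem. Section~\ref{sec:ent} discusses the entanglement measures, and Section~\ref{sec:design} constructs the states and compressors. The bounds appear in Section~\ref{sec:bounds} and are compared with earlier results in Section~\ref{sec:comp}. Section~\ref{sec:concl} concludes. The proofs are collected in the supplementary material.

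\section{Problem Motivation}\label{sec:mot}
Consider a base station that must fill its quantum memory before it learns which qubits will go to which user \cite{OPB}. Its links carry only $R_0$ qubits on average. A symmetric state is attractive here, because each compressor then depends only on a block size.

The designer faces two questions. If $R_0$ is too small to carry the full symmetric subspaces, which state should be stored? And how much entanglement is given up by insisting on symmetry? Answering either question requires upper and lower bounds that match.

\section{Problem Formulation}\label{sec:prob}
We use the lossless model of \cite{OPB}. Let $2\le m\le n$, and let $\Pi_{n,m}$ be the set of partitions $\pi=\{S_1,\dots,S_m\}$ of the $n$ qubits into $m$ non-empty blocks. Its size is the Stirling number $S(n,m)$. The block sizes are $\lambda_1\le\dots\le\lambda_m$, and $\Av$ denotes the uniform average over $\Pi_{n,m}$.

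A code for a pure state $\ket\psi$ assigns to each block $S_i$ of each $\pi$ an encoding channel into $r_{\pi,i}$ qubits, $1\le r_{\pi,i}\le\lambda_i$, and a decoding channel. It is \emph{lossless} if, for every $\pi$, encoding and then decoding all blocks returns $\ket\psi$. Its average rate is $R=\Av\sum_i r_{\pi,i}$. For an entanglement measure $E^\pi$ and $R_0\ge m$, define
\begin{equation}
E^{\al}(R_0)=\sup\{\Av E^\pi(\psi):\ \ket\psi\text{ has a lossless code with }R\le R_0\}.
\end{equation}
We write $E^{\sy}(R_0)$ when $\ket\psi$ is restricted to the symmetric subspace $\Sym^n$, which is spanned by the Dicke states $\ket{D^{(n)}_w}$, $0\le w\le n$.

\section{Multipartite Entanglement}\label{sec:ent}
For $m=2$, let $\EV^\pi$ be the von Neumann entropy of either block. For any $m$, the geometric measure of entanglement (GME) \cite{Wei} is
\begin{equation}
\EG^\pi(\psi)=-\log\Lambda_\pi^2,\qquad
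\Lambda_\pi=\max|\braket{\phi_1\otimes\dots\otimes\phi_m|\psi}|,
\end{equation}
where $\phi_i$ ranges over unit vectors on $S_i$. For $m=2$, $\Lambda_\pi$ is the largest Schmidt coefficient, so $\EG^\pi\le\EV^\pi$. Here Schmidt coefficients are singular values, whose squares sum to $\|\psi\|^2$.

Merging blocks cannot increase the GME. Let $\kappa=\kappa(\pi)\le n/2$ be the largest possible size of the smaller side when the blocks are merged into two groups. If blocks are added one at a time to the currently smaller group, the two sizes never differ by more than $\lambda_m$. Hence
\begin{equation}\label{eq:kappa}
n-\lambda_m\le2\kappa .
\end{equation}

For a unit vector $x\in\mathbb C^2$, write $\ket{x^k}=\ket x^{\otimes k}$. Let $dx$ be the uniform probability measure on the Bloch sphere, and let $Q_k$ be the projector onto $\Sym^k$. Under $dy$, the overlap $|\braket{x|y}|^2$ is uniform on $[0,1]$. Moreover \cite{Harrow},
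\begin{equation}\label{eq:res}
(k+1)\int\ket{x^k}\bra{x^k}\,dx=Q_k .
\end{equation}

\begin{lemma}\label{lem:flat}
Every Schmidt coefficient of a vector $\phi\in\Sym^n$ across a cut $k\,|\,n-k$ is at most
\begin{equation}
\frac{n+1}{\sqrt{(k+1)(n-k+1)}}\ \max_x|\braket{x^n|\phi}| .
\end{equation}
\end{lemma}
The prefactor is less than $2$ for $k=\lfloor n/2\rfloor$. So no partition of a symmetric state, however fine, has GME more than two bits above that of the balanced bipartition.

\section{Joint Design of State and Compression Maps}\label{sec:design}
\subsection{Permutation-Invariant States}
We use two families of states.

\emph{Packing states.} Let $d\ge2$ and $a=1/(4d)$. Choose $x_1,\dots,x_d$ so that the caps $C_j=\{y:|\braket{x_j|y}|^2>1-a\}$ are disjoint. This can be done greedily. Each chosen point excludes a cap of twice the angular radius, whose measure is $4a(1-a)<1/d$. Put
\begin{equation}\label{eq:pack}
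\ket{\phi_d}=\sum_{j=1}^d\epsilon_j\ket{x_j^n},\qquad \ket{\psi_d}=\ket{\phi_d}/\|\phi_d\| ,
\end{equation}
with signs $\epsilon_j=\pm1$ such that $\|\phi_d\|^2\ge d$. Such signs exist because the mean of $\|\phi_d\|^2$ over all signs is $d$. The state does not depend on $m$.

\emph{Chirped Comb states.} Let $\tau=\pi\sqrt3/2$. Split $[\varepsilon,1-\varepsilon)$ into $J$ equal half-open intervals $I_j$ with midpoints $p_j$, and normalize
\begin{equation}\label{eq:chirp}
\ket\chi=\sum_{j=1}^J\ \sum_{\ell:\,\ell s_j/n\in I_j}\sqrt{\frac{s_j}{n}}\;e^{\mathrm i\pi\ell^2/2}\ket{D^{(n)}_{\ell s_j}},\qquad
s_j=\Bigl\lceil2\sqrt{\tau np_j(1-p_j)}\Bigr\rceil .
\end{equation}
These differ from the Comb states of \cite{Stockton} by a varying step and a quadratic phase. Both are chosen so that the state locally imitates a hexagonal grid state \cite{GKP}.

\subsection{Compression Maps for Symmetric States}
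The compressors of \cite{OPB} encode the whole symmetric subspace of a block. It suffices to encode the support of the reduced state $\rho_{S_i}$. For a given symmetric state, this map still depends only on the block size. Let $d(\psi)\le\lfloor n/2\rfloor+1$ be the Schmidt rank of $\psi\in\Sym^n$ across the balanced cut.

\begin{lemma}\label{lem:rate}
A pure state has a lossless code with register sizes $r_{\pi,i}$ if and only if $2^{r_{\pi,i}}\ge\operatorname{rank}\rho_{S_i}$ for all $\pi$ and $i$. For a symmetric state, $\operatorname{rank}\rho_{S_i}=\min\{\lambda_i+1,\,n-\lambda_i+1,\,d(\psi)\}$.
\end{lemma}

Define
\begin{align}
R(d)&=\Av\sum_{i=1}^m\bigl\lceil\log\min\{\lambda_i+1,\,n-\lambda_i+1,\,d\}\bigr\rceil,\\
d_0&=\max\{d:\ 2\le d\le\lfloor n/2\rfloor+1,\ R(d)\le R_0\}.
\end{align}
The function $R(d)$ is non-decreasing and $R(2)=m$. Thus \emph{a symmetric state is feasible at rate $R_0$ exactly when $d(\psi)\le d_0$}. We say that $R_0$ is a \emph{full rate} if $d_0=\lfloor n/2\rfloor+1$. The lower bounds of \cite{OPB} apply only at full rates.

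\section{Entanglement--Rate Bounds}\label{sec:bounds}
\subsection{Two parties: $m=2$}
Let $k=\lambda_1$ be the size of the smaller block.

\begin{theorem}[Upper bound for $m=2$]\label{thm:u2}
For all $n$ and $R_0\ge2$,
\begin{equation}\label{eq:u2}
\EG^{\sy}(R_0)\le\EV^{\sy}(R_0)\le\Av\log\min\{d_0,k+1\}.
\end{equation}
For all sufficiently large $n$ and every $R_0$,
\begin{equation}\label{eq:gap}
\EV^{\sy}(R_0)\le\log(n/2)-0.024,\qquad \EG^{\sy}(R_0)\le\log(n/2)-0.208 .
\end{equation}
\end{theorem}

\begin{theorem}[Lower bound for $m=2$]\label{thm:l2}
For all $n$ and $R_0\ge2$,
\begin{equation}\label{eq:l2}
\EV^{\sy}(R_0)\ge-\Av\log\Bigl(\frac1{d_0}+\frac1{k+1}+\frac1{n-k+1}\Bigr).
\end{equation}
For all sufficiently large $n$ and every full rate $R_0$, chirped Comb states give
\begin{equation}\label{eq:l2full}
\EV^{\sy}(R_0)\ge\log(n/2)-0.214 .
\end{equation}
\end{theorem}

The last constant is $\log\beta_\triangle$ rounded up. Here $\beta_\triangle=\sum_{\xi\in\mathcal A}e^{-\pi|\xi|^2}=1.15959\ldots$ is the Abrikosov ratio, and $\mathcal A$ is the triangular lattice of covolume one. For the collision entropy this constant is exact. To show this we use the following result from a recent preprint \cite[Theorem~1.2]{OpenAI}, which is also the input to \cite{DiFratta,Cheng}.

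\smallskip
\noindent(C) \emph{There is a real radial Schwartz function $f$ on $\mathbb R^2$ with $f(\xi)\le e^{-\pi|\xi|^2}$ and $\hat f\ge0$. The first inequality is an equality on $\mathcal A\setminus\{0\}$, and the second on the nonzero points of the dual lattice.}

\begin{proposition}\label{prop:sharp}
Given (C), $\max_{\psi\in\Sym^n}\Av[-\log\Tr\rho_{S_1}^2]=\log(n/2)-\log\beta_\triangle+o(1)$.
\end{proposition}
No other result in this paper depends on (C).

\subsection{Multipartite case: $m\ge3$}
The next two theorems hold for each partition separately. They are also valid for $m=2$.

\begin{theorem}[Multipartite upper bound]\label{thm:um}
For every symmetric state $\psi$ and every partition $\pi$,
\begin{equation}
\EG^\pi(\psi)\le\log\min\{4d(\psi),\ n-\lambda_m+1\}.
\end{equation}
\end{theorem}

\begin{theorem}[Multipartite lower bound]\label{thm:lm}
Let $2\le d\le\lfloor n/2\rfloor+1$ and $g_k=1-e^{-(k+1)/(4d)}$. The packing state $\psi_d$ has a lossless code of rate at most $R(d)$. For every partition $\pi$,
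\begin{equation}\label{eq:lm}
\EG^\pi(\psi_d)\ge\log(d\,g_\kappa\,g_{n-\kappa})\ge\log\min\{d,\kappa+1\}-4.36 .
\end{equation}
\end{theorem}

Together these bounds give our main result.

\begin{corollary}[Entanglement--rate function of symmetric states]\label{cor:main}
Let $B(R_0)=\Av\log\min\{d_0,\kappa+1\}$. For all $2\le m\le n$ and $R_0\ge m$,
\begin{equation}\label{eq:main}
B(R_0)-4.36\le\EG^{\sy}(R_0)\le B(R_0)+2 .
\end{equation}
For $m=2$ we also have $B(R_0)-\log3\le\EV^{\sy}(R_0)\le B(R_0)$. For fixed $m$, uniformly in $n$ and $R_0$,
\begin{equation}\label{eq:asym}
\EG^{\sy}(R_0)=\min\{R_0/m,\ \log n\}+O(1).
\end{equation}
If $R_0$ is also fixed and $n\to\infty$, all limit points of $\EG^{\sy}(R_0)$ lie between $\lfloor R_0/m\rfloor$ and $\lfloor R_0/m\rfloor+2$. For $m=2$, both measures converge to $\lfloor R_0/2\rfloor$.
\end{corollary}

\subsection{States without symmetry}
\begin{theorem}[Unrestricted states]\label{thm:all}
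Let $R_0\ge m$ and $N=\min\{n,\lfloor R_0\rfloor-m+1\}$. Then
\begin{equation}\label{eq:all}
\frac{m-1}{m}N-\sqrt N-\log\bigl(e\,m(m+1)\bigr)\le\EG^{\al}(R_0)\le\frac{m-1}{m}\min\{R_0,n\}.
\end{equation}
For $m=2$ and either measure, with $\bar k=\Av\lambda_1$,
\begin{equation}\label{eq:all2}
\min\{R_0/2,\bar k\}-2\le E^{\al}(R_0)\le\min\{R_0/2,\bar k\}.
\end{equation}
Moreover, every closed subinterval of $[2,2\bar k-4]$ of length two contains a rate $R_0$ with $E^{\al}(R_0)=R_0/2$ exactly.
\end{theorem}

The slope $(m-1)/m$, which appears in the upper bound of \cite[Theorem~3]{OPB}, is therefore the true slope for general states. Symmetric states achieve only $1/m$.

\section{Comparison with Earlier Results}\label{sec:comp}
We report no simulations. The comparisons below use closed-form bounds and values published in \cite{OPB}.

\subsection{Two parties: $m=2$}
With symmetric-subspace compression, the upper bound of \cite[Theorem~1]{OPB} is $\Av\log(k+1)=\log(n/2)+o(1)$. By \eqref{eq:gap}, neither Comb states nor any other symmetric states close the gap to it.

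For the GME, Comb states with step $s=\Theta(\sqrt n)$ are not even optimal to first order. Such a state is an equal positive superposition of $O(\sqrt n)$ Dicke states, one of which has weight $w<s$. Take $x=(\sqrt{1-w/n},\sqrt{w/n})$ and keep only that term of the overlap with $\ket{x^n}$. Stirling's formula gives $\Lambda_\pi^2=\Omega((w+1)^{-1/2}n^{-1/2})=\Omega(n^{-3/4})$. So the GME is at most $\frac34\log n+O(1)$ for every partition, whereas the optimum is $\log n-O(1)$.

\subsection{Three parties: $m=3$}
Theorem~\ref{thm:um} is already useful for small $n$. For $n=10$, Table~\ref{tab} shows that it reduces the average gap above the numerical values of \cite{OPB} from $1.12$ to $0.15$ bits. The factor $4$ in the theorem cannot be removed entirely: the W state has $d(\psi)=2$, and its GME across three equal blocks is $\log(9/4)>1$ \cite{Wei}.

\begin{table}[h]
\centering
\caption{GME for $n=10$, $m=3$, with symmetric-subspace compression.}\label{tab}
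\begin{tabular}{ccccc}
\toprule
Block sizes & Partitions & Value reported in \cite{OPB} & Theorem~\ref{thm:um} & Upper bound of \cite{OPB}\\
\midrule
$(1,1,8)$&45&1.546&1.585&2.000\\
$(1,2,7)$&360&1.950&2.000&2.585\\
$(1,3,6)$&840&2.252&2.322&3.000\\
$(1,4,5)$&1260&2.477&2.585&3.322\\
$(2,2,6)$&630&2.248&2.322&3.170\\
$(2,3,5)$&2520&2.495&2.585&3.585\\
$(2,4,4)$&1575&2.553&2.807&3.907\\
$(3,3,4)$&2100&2.568&2.807&4.000\\
\midrule
Average&&2.455&2.604&3.570\\
\bottomrule
\end{tabular}
\end{table}

\section{Conclusions}\label{sec:concl}
The Schmidt rank across the balanced cut fixes the lossless rate of a symmetric state. Up to an absolute constant, it also fixes the best entanglement available at that rate. Symmetric states deliver $1/m$ bits of GME per transmitted qubit until they saturate near $\log n$, whereas general states deliver $(m-1)/m$. We have not determined the exact constants for the von Neumann entropy or the GME, nor whether the $\sqrt N$ term in \eqref{eq:all} is necessary for $m\ge3$. Lossy codes are not covered.

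\clearpage
\section*{Supplementary Material}
For a vector $\phi\in\Sym^n$, let $P_k(\phi)$ be the sum of the fourth powers of its Schmidt coefficients across $k\,|\,n-k$. For a unit vector this is the purity of $k$ qubits, and $\EG\le-\log P_k\le\EV$ across that cut. Note that $P_k=P_{n-k}$.

By Hoeffding's inequality, all but a fraction $o(1/n)$ of the bipartitions satisfy $|k-n/2|\le n^{2/3}$. Each bipartite entropy of a symmetric state lies in $[0,\log(n+1)]$. It therefore suffices to prove \eqref{eq:gap}, \eqref{eq:l2full} and Proposition~\ref{prop:sharp} along arbitrary sequences of cuts with $k/n\to1/2$.

\begin{IEEEproof}[Proof of Lemma~\ref{lem:flat}]
For unit vectors $u\in\Sym^k$ and $v\in\Sym^{n-k}$, \eqref{eq:res} gives
\[
\braket{u\otimes v|\phi}=(n+1)\int\braket{u|x^k}\braket{v|x^{n-k}}\braket{x^n|\phi}\,dx .
\]
Bound the last factor by its maximum modulus and apply Cauchy--Schwarz to the other two. By \eqref{eq:res}, their squared $L^2$ norms are $1/(k+1)$ and $1/(n-k+1)$.
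\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:rate}]
The encoded state is a mixture of vectors of Schmidt rank at most $2^{r_{\pi,i}}$ between party $i$ and the rest. The Kraus operators of the decoder are tensor products, so the same holds for the decoded state. If that state is $\psi$, every vector in the mixture is proportional to $\psi$. This proves necessity. Conversely, $\psi$ lies in the tensor product of the supports of the $\rho_{S_i}$. Embed each support isometrically in its register, and extend the embeddings and their inverses to channels.

For $\psi=\sum_w\alpha_w\ket{D^{(n)}_w}$, put $c_w=\alpha_w\binom nw^{-1/2}$. Up to invertible diagonal factors, the coefficient matrix across $k\,|\,n-k$ is the Hankel matrix $(c_{a+b})$ with $0\le a\le k$ and $0\le b\le n-k$. Sylvester's theorem \cite[Sec.~1.3]{IK} states that, for $c\neq0$, there is an integer $d\le\lfloor n/2\rfloor+1$ such that this matrix has rank $\min\{k+1,n-k+1,d\}$ for every $k$. Taking $k=\lfloor n/2\rfloor$ gives $d=d(\psi)$.
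\end{IEEEproof}

\begin{lemma}\label{lem:pur}
For any unit vectors $\psi_n\in\Sym^n$ and any $k_n$ with $k_n/n\to1/2$,
\[
\liminf_{n\to\infty}\frac n2P_{k_n}(\psi_n)\ge\frac{245}{212}.
\]
\end{lemma}

\begin{IEEEproof}
We first derive the multipole expansion of the purity (cf.\ \cite{Denis}). The projectors $\ket{x^n}\bra{x^n}$ span the Hermitian operators on $\Sym^n$. Hence $\ket{\psi_n}\bra{\psi_n}=\int W(x)\ket{x^n}\bra{x^n}dx$ for a real $W\in L^2$ with $\int W=1$. Taking partial traces gives
\[
P_k=\iint W(x)W(y)|\braket{x|y}|^{2k}\,dx\,dy .
\]
By the Funk--Hecke formula, this kernel acts on spherical harmonics of degree $\ell$ as $k!^2/((k-\ell)!(k+\ell+1)!)$ for $\ell\le k$, and as zero otherwise. Let $a_\ell\ge0$ be the squared norm of the degree-$\ell$ part of $W$, so that $a_0=1$. Then
\begin{equation}\label{eq:multi}
(k+1)P_k=\sum_{\ell=0}^ka_\ell\,c_k(\ell),\qquad c_k(\ell)=\prod_{i=1}^{\ell}\frac{k+1-i}{k+1+i}.
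\end{equation}

Pass to a subsequence along which $\frac n2P_{k_n}$ tends to its lower limit $\beta$, which we may assume is finite. The sum \eqref{eq:multi} is non-decreasing in $k$. So it stays bounded whenever $k/n\to t<1/2$. By $P_k=P_{n-k}$ and monotonicity, it stays bounded for every $t\in(0,1)$.

If $k/n\to t$, then $c_k(\ell)-e^{-\ell^2/(tn)}\to0$ uniformly for bounded $\ell^2/n$. The measures $\sum_\ell a_\ell\delta_{\ell^2/n}$ are therefore bounded on compact sets. Along a further subsequence they converge vaguely to a measure $\mu$ on $[0,\infty)$ with $\mu(\{0\})\ge1$.

To control the tails, take $t<t'<1$ and $k'=\lfloor t'n\rfloor$. The ratio $c_k(\ell)/c_{k'}(\ell)$ is non-increasing in $\ell$. The terms of \eqref{eq:multi} with $\ell^2\ge Un$ thus sum to at most $(e^{-U(1/t-1/t')}+o(1))(k'+1)P_{k'}$, which is small for large $U$. Consequently, for every $t\in(0,1)$,
\begin{equation}\label{eq:G}
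nP_k\to G(t)=\frac1t\int e^{-u/t}d\mu(u)<\infty,\qquad G(t)=G(1-t),\qquad G(\tfrac12)=2\beta .
\end{equation}

Put $t=(1-z)/2$ and $y=2u$. The generating function of the Laguerre polynomials gives $t^{-1}e^{-u/t}=2e^{-y}\sum_jL_j(y)z^j$. Let $\omega$ be the measure $e^{-y}\mu$ in the variable $y$. It has total mass $\beta$ and mass at least one at $y=0$. We may differentiate \eqref{eq:G} under the integral, since it is a Laplace transform that converges near $t=1/2$. As $G$ is even in $z$, we obtain $\int L_1\,d\omega=\int L_3\,d\omega=0$, where $L_1=1-y$ and $6L_3=6-18y+9y^2-y^3$. Now
\[
212+39L_1(y)-6L_3(y)=(y-7)^2(y+5)\ge0\qquad(y\ge0).
\]
Integrating against $\omega$ and keeping only the atom at zero on the right gives $212\beta\ge245$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:u2}]
The entropy is at most the logarithm of the rank, so \eqref{eq:u2} follows from Lemma~\ref{lem:rate}. The GME bound in \eqref{eq:gap} follows from Lemma~\ref{lem:pur}, since $\log(245/212)>0.208$.

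An excess of purity alone does not force an entropy gap, because it could come from a few eigenvalues of small total weight. We therefore apply Lemma~\ref{lem:pur} to an auxiliary vector whose Schmidt coefficients are bounded.

Let $k\le n/2$ with $k/n\to1/2$. Write a Schmidt decomposition $\psi=\sum_{i=0}^k\sqrt{p_i}\,u_i\otimes v_i$ in $\Sym^k\otimes\Sym^{n-k}$, allowing $p_i=0$. Put
\[
\Phi=(k+1)^{-1/2}\sum_{i=0}^k u_i\otimes v_i,\qquad \phi=Q_n\Phi,\qquad F=\|\phi\|^2\ge|\braket{\psi|\Phi}|^2>0 .
\]
The entropy is at most the R\'enyi entropy of order $1/2$, so
\begin{equation}\label{eq:F}
\EV\le2\log\sum_i\sqrt{p_i}\le\log(k+1)+\log F .
\end{equation}

Write the Schmidt coefficients of $\phi$ as $s_i/\sqrt{k+1}$, and let $M_j=(k+1)^{-1}\sum_is_i^j$. Since $|\braket{x^n|\phi}|=|\braket{x^n|\Phi}|\le(k+1)^{-1/2}$, Lemma~\ref{lem:flat} gives $s_i\le2+o(1)$. We have three facts about the moments:
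\begin{itemize}
\item $M_2=F$, by definition.
\item $M_1\ge\braket{\Phi|\phi}=F$, by duality of the operator and trace norms.
\item $M_4\ge(\frac{245}{212}-o(1))F^2$, by Lemma~\ref{lem:pur} applied to $\phi/\sqrt F$.
\end{itemize}
On $[0,2]$,
\[
11s^2-18s+8-s^4=(s-1)^2(2-s)(s+4)\ge0 .
\]
Averaging over the $s_i$ gives $\frac{245}{212}F^2+7F\le8+o(1)$. The left side is increasing in $F$ and exceeds $8$ at $F=0.9833$. Thus $F<0.9833$ for large $n$. Since $\log0.9833<-0.024$, \eqref{eq:F} completes the proof.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:l2}]
Let $d=d_0$ and $\phi=\sum_{j=1}^de^{\mathrm i\theta_j}\ket{x_j^n}$, with independent uniform phases and points. Almost surely $\phi\ne0$, and its Schmidt rank is at most $d$. Averaging over the phases leaves only paired indices:
\[
\mathbb E_\theta P_k(\phi)=d+\sum_{i\ne j}\bigl(|\braket{x_i|x_j}|^{2k}+|\braket{x_i|x_j}|^{2(n-k)}\bigr).
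\]
Hence $\mathbb EP_k(\phi)\le d^2b_k$, where $b_k=\frac1d+\frac1{k+1}+\frac1{n-k+1}$. Also $\mathbb E\|\phi\|^4\ge(\mathbb E\|\phi\|^2)^2=d^2$. Some nonzero realization therefore satisfies $\Av[P_k(\phi)/b_k]\le\|\phi\|^4$. For $\psi=\phi/\|\phi\|$, Jensen's inequality gives $\Av\log(P_k(\psi)/b_k)\le0$. This proves \eqref{eq:l2}.

For \eqref{eq:l2full}, fix $\varepsilon$ and $J$, and let $t=k/n\to1/2$. Let $\alpha_w$ be the Dicke amplitudes in \eqref{eq:chirp}, and note that $\|\chi\|^2\to1-2\varepsilon$. The coefficient matrix of $\chi$ has entries $\alpha_{a+b}\sqrt{h_{a+b}(a)}$, where $h_w(a)=\binom ka\binom{n-k}{w-a}/\binom nw$. Therefore
\begin{align}
P_k(\chi)&=\sum_{w,u,v}\alpha_w\bar\alpha_{w+u}\alpha_{w+u+v}\bar\alpha_{w+v}\,K(w,u,v),\label{eq:Pchi}\\
K(w,u,v)&=\sum_a\sqrt{h_w(a)\,h_{w+u}(a+u)\,h_{w+u+v}(a+u)\,h_{w+v}(a)} .\notag
\end{align}

Put $p=w/n\in[\varepsilon,1-\varepsilon]$, $\sigma^2=np(1-p)/4$ and $y=a-tw$. Below, $c$ and $C$ denote positive constants depending only on $\varepsilon$ and $J$. Stirling's formula gives the standard hypergeometric estimates
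\[
h_w(a)\le Cn^{-1/2}e^{-cy^2/n},\qquad
h_w(a)=\frac{1+o(1)}{\sqrt{2\pi}\,\sigma}\,e^{-y^2/(2\sigma^2)},
\]
the second uniformly for $y=O(\sqrt n)$. The four arguments in $K$ deviate from their means by $y$, $y+(1-t)u$, $y+(1-t)u-tv$ and $y-tv$. The squares of these deviations sum to
\[
\bigl(2y+(1-t)u-tv\bigr)^2+(1-t)^2u^2+t^2v^2 .
\]
Summing over $a$, we obtain for the nonzero terms of \eqref{eq:Pchi}
\begin{equation}\label{eq:K}
K\le Cn^{-1/2}e^{-c(u^2+v^2)/n},\qquad
K=\frac{1+o(1)}{2\sqrt\pi\,\sigma}\,e^{-(u^2+v^2)/(16\sigma^2)},
\end{equation}
the second uniformly for $u,v=O(\sqrt n)$.

Every interval of length $\sqrt n$ contains $O(1)$ occupied weights, and $|\alpha_w|^2=O(n^{-1/2})$. By \eqref{eq:K}, the terms of \eqref{eq:Pchi} with $|u|+|v|>T\sqrt n$ contribute at most $Ce^{-cT^2}/n$. For fixed $T$, the terms with $w$ within $T\sqrt n$ of an endpoint of some $nI_j$ contribute $O(n^{-3/2})$.

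In every remaining term, all four weights lie in one band $nI_j$. Then $u=ls_j$ and $v=l's_j$ for integers $l,l'$, and the product of the amplitudes is $(s_j/n)^2(-1)^{ll'}$. The sum over $w$ is a Riemann sum in $p$ with mesh $s_j/n$. Letting $n\to\infty$ and then $T\to\infty$ gives
\begin{equation}
\frac n2P_k(\chi)\to\sum_{j=1}^J\int_{I_j}\Theta\Bigl(\tau\,\frac{p_j(1-p_j)}{p(1-p)}\Bigr)dp,\qquad
\Theta(\theta)=\sqrt{\frac\theta\pi}\sum_{l,l'\in\mathbb Z}(-1)^{ll'}e^{-\theta(l^2+l'^2)} .
\end{equation}
As $J\to\infty$, the right side tends to $(1-2\varepsilon)\Theta(\tau)$. With $b=\sqrt3/2$, Poisson summation in $l'$ gives
\[
\beta_\triangle=\sum_{l,l'}e^{-\pi bl^2-\pi(l'-l/2)^2/b}=\Theta(\pi b)=\Theta(\tau).
\]
So, for small $\varepsilon$ and large $J$, the limit of $\frac n2P_k(\chi/\|\chi\|)$ is arbitrarily close to $\beta_\triangle$. Since $\log\beta_\triangle<0.214$, \eqref{eq:l2full} follows.
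\end{IEEEproof}

\begin{IEEEproof}[Proof of Proposition~\ref{prop:sharp}]
Achievability was just shown. For the converse we prove that $\beta\ge\beta_\triangle$ in \eqref{eq:G}. Put $\nu=e^{-u}\mu$ and $1/t=1+a$. Then \eqref{eq:G} becomes
\[
\int e^{-au}d\nu=\frac1a\int e^{-u/a}d\nu\quad(a>0),\qquad \beta=\int e^{-u}d\nu .
\]
Taking $a=1/U\le1$ gives $\nu([0,U])\le e\beta U$. Through $u=\pi|\xi|^2$, we regard $\nu$ as a tempered radial measure on $\mathbb R^2$. The identity says that $\nu-\hat\nu$ annihilates every centered Gaussian. Differentiating at $a=1$ shows that it annihilates every radial Hermite function, so $\hat\nu=\nu$.

The last step is as in \cite{DiFratta,Cheng}. Since $\nu(\{0\})\ge1$, (C) gives
\[
\beta=\int\bigl(e^{-\pi|\xi|^2}-f\bigr)d\nu+\int\hat f\,d\nu\ge1-f(0)+\hat f(0)=\beta_\triangle .
\]
The final equality is Poisson summation for $f$ over $\mathcal A$.
\end{IEEEproof}

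\begin{IEEEproof}[Proof of Theorem~\ref{thm:um}]
Across the balanced cut, the largest Schmidt coefficient is at least $d(\psi)^{-1/2}$. By Lemma~\ref{lem:flat}, it is at most $2\max_x|\braket{x^n|\psi}|\le2\Lambda_\pi$. Hence $\Lambda_\pi^2\ge1/(4d(\psi))$.

For the second bound, we apply the averaging argument of \cite{Martin,Aulbach} to the $l=n-\lambda_m$ qubits outside the largest block. Their reduced state $\rho$ is supported on $\Sym^l$. By \eqref{eq:res}, some $x$ satisfies $\braket{x^l|\rho|x^l}\ge1/(l+1)$. Let $v$ be the normalized state of the largest block after projecting the other qubits onto $\ket{x^l}$. Then $\ket{x^l}\otimes\ket v$ is a product across $\pi$, and its squared overlap with $\psi$ is $\braket{x^l|\rho|x^l}$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:lm}]
The state is a sum of $d$ product vectors, so the rate claim follows from Lemma~\ref{lem:rate}.

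The positive operator $T_j=(k+1)\int_{C_j}\ket{y^k}\bra{y^k}dy$ commutes with rotations about $x_j$. The generator of these rotations has simple spectrum on $\Sym^k$, so $\ket{x_j^k}$ is an eigenvector of $T_j$. Its eigenvalue is
\[
(k+1)\int_{1-a}^1t^k\,dt=1-(1-a)^{k+1}\ge g_k .
\]
Because the caps are disjoint, we obtain the large sieve inequality
\[
g_k\sum_j\ket{x_j^k}\bra{x_j^k}\le\sum_jT_j\le Q_k .
\]
For unit vectors $u,v$ on the two sides of a cut $\kappa\,|\,n-\kappa$, Cauchy--Schwarz now gives
\[
|\braket{u\otimes v|\phi_d}|^2\le\sum_j|\braket{u|x_j^\kappa}|^2\ \sum_j|\braket{v|x_j^{n-\kappa}}|^2\le\frac1{g_\kappa g_{n-\kappa}} .
\]
Every product state for $\pi$ is a product across such a cut, and $\|\phi_d\|^2\ge d$. This proves the first inequality in \eqref{eq:lm}.

By concavity, $g_k\ge\gamma\min\{1,(k+1)/d\}$ with $\gamma=1-e^{-1/4}$. Since $n-\kappa+1\ge d$, we get $d\,g_\kappa g_{n-\kappa}\ge\gamma^2\min\{d,\kappa+1\}$. Finally, $-2\log\gamma<4.36$.
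\end{IEEEproof}

\begin{lemma}\label{lem:var}
Fix $N$ of the $n$ qubits, and let $N_i$ of them lie in $S_i$. Then $\Av\sum_i(N_i-N/m)^2\le N$.
\end{lemma}

\begin{IEEEproof}
Two given qubits share a block in a fraction $S(n-1,m)/S(n,m)$ of the partitions. This is at most $1/m$, because $S(n,m)=mS(n-1,m)+S(n-1,m-1)$. Hence $\Av\sum_iN_i^2\le N+N(N-1)/m$. Subtract $N^2/m$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Corollary~\ref{cor:main}]
By \eqref{eq:kappa}, $\min\{4d_0,n-\lambda_m+1\}\le4\min\{d_0,\kappa+1\}$. So \eqref{eq:main} follows from Theorems~\ref{thm:um} and~\ref{thm:lm}. For $m=2$ we have $\kappa=k$, and the entropy bounds follow from \eqref{eq:u2} and \eqref{eq:l2}.

Fix $m$, and let $n$ be so large that $\delta=4m^2/n<1$. Apply Lemma~\ref{lem:var} with $N=n$. Outside a fraction $\delta$ of the partitions, every block size is within $n/(2m)$ of $n/m$, and then $\kappa\ge n/8$ by \eqref{eq:kappa}. Therefore
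\begin{equation}\label{eq:Rd}
(1-\delta)\,m\bigl\lceil\log\min\{d,n/(2m)\}\bigr\rceil\le R(d)\le m\lceil\log d\rceil .
\end{equation}
Since $\delta\log n\to0$ and $d_0\le n$, this yields $\log d_0=\min\{R_0/m,\log n\}+O(1)$ and $B(R_0)=\log d_0+O(1)$. This proves \eqref{eq:asym}.

For fixed $R_0$ and large $n$, \eqref{eq:Rd} gives $d_0=2^{\lfloor R_0/m\rfloor}$. Moreover, $g_\kappa g_{n-\kappa}\to1$ when $\kappa\ge n/8$, and the GME is non-negative on the other partitions. The remaining claims follow from \eqref{eq:lm}, Theorem~\ref{thm:um} and \eqref{eq:u2}.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:all}]
The upper bounds are dimension counts as in \cite{OPB}, and need no symmetry. Measure every block, except one with the largest register, in a basis of its support. By Lemma~\ref{lem:rate}, there are at most $2^r$ outcomes, where $r=\sum_ir_{\pi,i}-\max_ir_{\pi,i}$. The most likely outcome defines a product state with squared overlap at least $2^{-r}$. Thus $\EG^\pi\le r\le\frac{m-1}m\sum_ir_{\pi,i}$, and $R\le\min\{R_0,n\}$ gives the upper bound in \eqref{eq:all}. For $m=2$, $\EV^\pi\le\min_ir_{\pi,i}\le\lambda_1$ gives the upper bound in \eqref{eq:all2}.

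For the lower bound in \eqref{eq:all}, place a Haar-random state $\psi$ on $N$ fixed qubits and $\ket0$ on the others. Block $i$ needs $\max\{1,N_i\}$ qubits, so the rate is at most $N+m-1\le R_0$. The padding does not affect the GME.

We estimate $\Lambda_\pi$ by the moment method of \cite{Harrow}. Fix $\pi$, and put $D=2^N$, $\Delta=\max_i2^{N_i}$ and $q=m\Delta$. On $q$ copies of the $N$ qubits, let $Q$ project onto the vectors that are symmetric in the copies of each block separately. Its range contains $\phi^{\otimes q}$ for every product state $\phi$, so $\Lambda_\pi^{2q}\le\braket{\psi^{\otimes q}|Q|\psi^{\otimes q}}$. The mean of $(\ket\psi\bra\psi)^{\otimes q}$ is a projector divided by $\binom{D+q-1}q\ge(D/q)^q$. Also
\[
\Tr Q\le\binom{\Delta+q}{\Delta}^m\le\bigl(e(m+1)\bigr)^q .
\]
Thus $\mathbb E\Lambda_\pi^{2q}\le(e\,m(m+1)\Delta/D)^q$, and Jensen's inequality gives
\[
\mathbb E\,\EG^\pi\ge N-\max_iN_i-\log\bigl(e\,m(m+1)\bigr).
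\]
By Lemma~\ref{lem:var}, $\Av\max_iN_i\le N/m+\sqrt N$. Averaging over $\pi$ shows that some $\psi$ attains the stated bound.

Now let $m=2$. A graph state has $2^r$ equal nonzero Schmidt coefficients across a cut, where $r$ is the rank over $\mathbb F_2$ of the adjacency matrix between the two sides \cite{Hein}. For a connected graph, $r\ge1$ on every cut. By Lemma~\ref{lem:rate}, the state then achieves $E=\Av r$ at rate $R=2\Av r$ in both measures. This meets the upper bound.

Join vertex $1$ to all other vertices, and include each remaining edge independently with probability $1/2$. After deleting vertex $1$, the matrix of a cut is a uniform $a\times b$ matrix with $\lambda_1-1\le a\le b$. Its left kernel has mean size at most $1+2^{a-b}\le2$, so its mean rank is at least $a-1$ by Jensen's inequality. Hence some such graph has $\Av r\ge\bar k-2$.

Build this graph one edge at a time from the star, which has $\Av r=1$. Every intermediate graph is connected, and each step changes $\Av r$ by at most one. These graphs give the lower bound in \eqref{eq:all2} and the final claim.
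\end{IEEEproof}

\end{document}
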